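\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\BNS}{BNS}
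\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title[Distortion of framed mapping class groups and strata]{Distortion of framed mapping class groups \\ and of strata of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in genus at least $3$, the stabilizer of any framing of a punctured surface has exactly exponential distortion in the mapping class group. In genus at least $5$, we show that every non-hyperelliptic component of a stratum of abelian differentials is distorted, both in moduli space and in Teichm\"uller space. This answers a question of Calderon and Russell. We also prove that framed mapping class groups are not hierarchically hyperbolic groups. The main tool is the crossed homomorphism that records how a mapping class changes winding numbers.
\end{abstract}

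\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g \ge 3$ and a nonempty set $Z = \{p_1, \dots, p_n\}$ of marked points, and write $\Gamma = \PMod(\Sigma, Z)$ for the pure mapping class group. By a {\em framing} we mean a homotopy class $\phi$ of nowhere-zero vector fields on $\Sigma \setminus Z$. Its stabilizer
\[
\Gamma[\phi] = \{ f \in \Gamma \mid f \cdot \phi = \phi\}
\]
is the {\em framed mapping class group}, a subgroup of infinite index. Calderon and Salter \cite{CS23} proved that for $g \ge 5$, the monodromy groups of non-hyperelliptic components of strata of abelian differentials are of this form, and they found finite generating sets for them.

Write $|\cdot|_G$ for word length in a finitely generated group $G$. The {\em distortion} of a finitely generated subgroup $F \le \Gamma$ is the function
\[
\Dist_F(m) = \max \{ |h|_F \mid h \in F,\ |h|_\Gamma \le m\},
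\]
and $F$ is {\em distorted} if this function has no linear upper bound. In their study of the coarse geometry of framed surfaces, Calderon and Russell ask whether $\Gamma[\phi]$ is distorted in $\Gamma$, and whether strata are distorted in the moduli space $\M_{g,n}$ \cite[Question 1.6]{CR}. We answer both parts affirmatively, and for the first we find the exact rate.

\begin{maintheorem}\label{theorem:main}
Let $g \ge 3$ and $n \ge 1$, and let $\phi$ be any framing. Then $\Gamma[\phi]$ is finitely generated, and there are constants $1 < a < b$ such that for all large $m$,
\[
a^m \le \Dist_{\Gamma[\phi]}(m) \le b^m.
\]
\end{maintheorem}

The closest earlier results concern the Torelli group, for which Broaddus, Farb, and Putman \cite{BFP} proved an exponential lower bound and Cohen \cite{Cohen} the matching upper bound. Handlebody groups are also exponentially distorted \cite{HH}. The lower bounds of \cite{BFP} come from a free abelian quotient of the subgroup, on which some element of the normalizer acts with exponential growth. This method does not apply to $\Gamma[\phi]$, which is its own normalizer. We use a quasimorphism instead.

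\para{Strata of abelian differentials}
Let $(\kappa_1, \dots, \kappa_n)$ be a partition of $2g-2$ into positive integers. As in \cite{CR}, we identify the corresponding stratum, taken up to scale, with the locus in $\M_{g,n}$ where $\sum \kappa_i p_i$ is a canonical divisor. Let $\cH$ be a component of this locus, and let $\tH$ be a component of its preimage in the Teichm\"uller space $\T_{g,n}$. The horizontal vector fields of the differentials in $\tH$ all define the same framing $\phi$. If $g \ge 5$ and $\cH$ is not hyperelliptic, then the stabilizer of $\tH$ in $\Gamma$ is $\Gamma[\phi]$ \cite[Theorem A]{CS23}.

Write $d$ for the Teichm\"uller metric on $\T_{g,n}$ or $\M_{g,n}$, and $d_{\tH}$ and $d_{\cH}$ for the path metrics that it induces on $\tH$ and $\cH$. If $\cH$ is hyperelliptic, then $\tH$ is the fixed set of an involution. It is therefore convex, and $d_{\tH} = d$. The other components behave very differently.

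\begin{maintheorem}\label{theorem:strata}
Let $g \ge 5$ and let $\cH$ be a non-hyperelliptic component of a stratum.
\begin{enumerate}
\item There are sequences $X_j, X_j' \in \cH$ such that $d(X_j, X_j')$ is bounded and $d_{\cH}(X_j, X_j') \to \infty$. The same holds for $\tH$ and $d_{\tH}$.
\item For every $X_0 \in \tH$ there are elements $h_m \in \Gamma[\phi]$ and a constant $C$ such that for all $m \ge 1$,
\[
d(X_0, h_m X_0) \le Cm \qquad \text{and} \qquad d_{\tH}(X_0, h_m X_0) \ge m^2/C - C.
\]
\end{enumerate}
\end{maintheorem}

Part (1) says that neither inclusion is a coarse embedding, let alone a quasi-isometric one. It is caused by the cusps of $\cH$. Part (2) shows that distortion is also visible on a single orbit in the thick part.

\begin{remark}
Theorem \ref{theorem:strata} is not a formal consequence of Theorem \ref{theorem:main}, because $\Gamma[\phi]$ does not act cocompactly on $\tH$. We do not know whether the quadratic rate in part (2) is sharp, and we do not treat strata of genus $3$ or $4$.
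\end{remark}

\para{Hierarchical hyperbolicity}
The group $\Gamma[\phi]$ acts on the graph of nonseparating curves of winding number zero, which Calderon and Russell show to be hierarchically hyperbolic \cite[Theorem A]{CR}. One might therefore expect $\Gamma[\phi]$ to be a hierarchically hyperbolic group, as $\Gamma$ is. This is not the case.

\begin{maintheorem}\label{theorem:centralizer}
For $g \ge 3$ and any framing $\phi$, some element of $\Gamma[\phi]$ has a centralizer in $\Gamma[\phi]$ that is not finitely generated. Consequently $\Gamma[\phi]$ is not semihyperbolic, and so it is not a hierarchically hyperbolic group, a $\mathrm{CAT}(0)$ group, or a biautomatic group.
\end{maintheorem}

\para{The crossed homomorphism $\Theta$}
Put $H = H_1(\Sigma; \Z)$. The change in the winding numbers of curves under a mapping class defines a crossed homomorphism $\Theta: \Gamma \to H$ with kernel $\Gamma[\phi]$, a construction that goes back to Chillingworth and Trapp \cite{Trapp}. Our starting point is the way it is used by Calderon and Salter in \cite{CS21}. They show that its reduction mod $2$ is the only obstruction to realizing an automorphism of relative homology in $\Gamma[\phi]$. To do so, they lift the automorphism to an arbitrary mapping class and then repair the framing with an element of the Torelli group.

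We keep the integer values of $\Theta$ and estimate the cost of such repairs. Along a word of length $m$ in $\Gamma$, the value of $\Theta$ can become exponentially large before it returns to zero. The lower bound in Theorem \ref{theorem:main} holds because the symplectic area enclosed by this loop in $H$ is detected by a quasimorphism on $\Gamma[\phi]$. The upper bound holds because the loop can be shrunk to a point in exponentially many small steps, each of which has at most exponential cost.

\para{Outline of the proof}
Section \ref{section:framings} sets up $\Theta$. The proof of Theorem \ref{theorem:main} then has three steps.
\begin{enumerate}
\item Show that the intersection of $\Gamma[\phi]$ with the Torelli group is finitely generated (Proposition \ref{proposition:fg}).
\item Show that the cup square of $\Theta$ is a bounded cohomology class, and deduce the lower bound (Propositions \ref{proposition:beta} and \ref{proposition:lower}).
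\item Use step (1) to control the repairs, and deduce the upper bound (Proposition \ref{proposition:upper}).
\end{enumerate}
These steps occupy Sections \ref{section:chill}, \ref{section:qm}, and \ref{section:repair}. Theorem \ref{theorem:strata} is proved in Section \ref{section:strata}, where we show that $\log |\Theta|$ gives a lower bound for the distance to $\tH$. Theorem \ref{theorem:centralizer} is proved in Section \ref{section:more}, by computing $\Theta$ on a four-holed sphere.

\section{Framings and winding numbers}\label{section:framings}

This section fixes notation; see \cite[Section 2]{CS23} for background. A {\em curve} is a simple closed curve in $\Sigma \setminus Z$, and $\pair{\cdot, \cdot}$ is the intersection form on $H$. The letter $C$ denotes a positive constant whose value may change from line to line.

\subsection{Winding number functions}
A framing $\phi$ assigns to each oriented curve $x$ the number $\phi(x) \in \Z$ of turns made by its tangent vector relative to the vector field. The action of $\Gamma$ is given by $(f \cdot \phi)(x) = \phi(f^{-1}x)$. Let $-\kappa_i$ be the index of the vector field at $p_i$, so that $\sum \kappa_i = 2g-2$. For the horizontal field of an abelian differential, $\kappa_i$ is the order of the zero at $p_i$.

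\begin{lemma}[Humphries--Johnson \cite{HJ}]\label{lemma:HJ}
Winding numbers satisfy the following identities.
\begin{enumerate}
\item (Twist-linearity) $\phi(T_c^k x) = \phi(x) + k \pair{x,c} \phi(c)$.
\item (Homological coherence) If curves $c_1, \dots, c_k$ bound a subsurface $U \subset \Sigma$ lying to their left, then
\[
\sum_j \phi(c_j) = \chi(U) + \sum_{p_i \in U} \kappa_i.
\]
\end{enumerate}
\end{lemma}

\subsection{The change of winding number}
The {\em Torelli group} $\I$ is the kernel of the surjection $\Gamma \to \Sp(H)$. A {\em bounding pair map} is an element $T_a T_b^{-1} \in \I$, where $a$ and $b$ are disjoint nonseparating curves that together bound a subsurface $U \subset \Sigma$. We allow $U$ to be an annulus with one marked point, in which case $T_aT_b^{-1}$ pushes that point around the core of $U$.

\begin{lemma}\label{lemma:theta}
There is a unique map $\Theta: \Gamma \to H$ such that
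\[
\phi(f^{-1} x) - \phi(x) = \pair{\Theta(f), [x]}
\]
for every oriented curve $x$. It has the following properties.
\begin{enumerate}
\item $\Theta(fh) = \Theta(f) + f\Theta(h)$, and $\Gamma[\phi] = \Theta^{-1}(0)$.
\item $\Theta(T_c) = \phi(c)[c]$. In particular, $\Gamma[\phi]$ contains every separating twist.
\item $\Theta$ is a homomorphism on $\I$, and $\Theta(f t f^{-1}) = f \Theta(t)$ for $t \in \I$ and $f \in \Gamma$.
\item For a bounding pair map with $U$ to the left of $a$,
\[
\Theta(T_a T_b^{-1}) = \Big(\chi(U) + \sum_{p_i \in U} \kappa_i\Big)[a].
\]
\item The subgroup $\Lambda = \Theta(\I)$ is $\Gamma$-invariant and contains $2H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two framings differ by a class in $H^1(\Sigma \setminus Z; \Z)$, which vanishes exactly when they are homotopic, and whose value on a curve is the difference of the winding numbers. For $f \cdot \phi$ and $\phi$, this class vanishes on the loops around the marked points. It therefore comes from $H^1(\Sigma;\Z)$, and we let $\Theta(f)$ be its Poincar\'e dual.

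Property (1) follows from the defining formula and implies (3). Property (2) is twist-linearity. Orienting $b$ with $U$ to its left gives $[b] = -[a]$ and $\Theta(T_aT_b^{-1}) = (\phi(a) + \phi(b))[a]$, so (4) follows from homological coherence. For (5), take $U$ to be unmarked and of genus $1$. This gives $-2[a] \in \Lambda$ for every nonseparating $a$.
\end{proof}

\subsection{Pseudo-Anosov elements}\label{section:pA}
In Sections \ref{section:strata} and \ref{section:more} we use two standard facts about the pure mapping class group of a connected punctured surface \cite{Ivanov}. First, every infinite normal subgroup contains a pseudo-Anosov element. Second, if $f$ is pseudo-Anosov, then $\pair{f}$ has finite index in the stabilizer of its pair of projective measured foliations, and hence in its centralizer.

\section{The Chillingworth subgroup}\label{section:chill}

Define
\[
N = \I \cap \Gamma[\phi].
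\]
By Lemma \ref{lemma:theta}, $N$ is normal in $\Gamma$ and $\I/N \cong \Lambda$. When $n = 1$ it is known as the Chillingworth subgroup.

\begin{proposition}\label{proposition:fg}
For $g \ge 3$ and $n \ge 1$, the group $N$ is finitely generated.
\end{proposition}

For $n = 1$ and $g \ge 4$, this follows from the work of Ershov--He \cite{EH} and Church--Ershov--Putman \cite{CEP}, and we follow their strategy. A finitely generated group $G$ has a Bieri--Neumann--Strebel invariant $\BNS(G) \subset \Hom(G, \R) \setminus \{0\}$. This is an open set, invariant under positive scalars and under automorphisms of $G$. We use the following two results.

\begin{enumerate}
\item[(B1)] A subgroup containing $[G,G]$ is finitely generated if and only if every nonzero character vanishing on it lies in $\BNS(G)$ \cite{BNS}.
\item[(B2)] Let $\chi$ be a character and let $J \subset G \setminus \ker \chi$ be nonempty. Suppose that the graph on $J$ whose edges join commuting elements is connected, and that $G$ is generated by elements each of which commutes with a member of $J$. Then $\chi \in \BNS(G)$ \cite[Lemma 1.9]{KMM}.
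\end{enumerate}

Since $\sum \kappa_i \ne 0$, we can fix a marked point $p = p_i$ with $\kappa_i \ne 0$. Loops based at $p$ are understood to avoid the other marked points, and $P_\gamma \in \I$ denotes the push of $p$ along $\gamma$.

\begin{lemma}\label{lemma:generators}
Let $\gamma$ be a nonseparating simple loop based at $p$. Then $\Gamma$ is generated by the twists about curves that meet $\gamma$ at most once.
\end{lemma}

\begin{proof}
Put $Z' = Z \setminus \{p\}$. The group $\PMod(\Sigma, Z')$ is generated by twists about nonseparating curves that pairwise meet at most once \cite[Section 4.4]{FM}, and we may take one of them to be $\gamma$. By the Birman exact sequence, it remains to generate the pushes of $p$.

Cut $\Sigma \setminus Z'$ along $\gamma$. The result is connected and has two copies $p', p''$ of $p$ on its boundary. Fix a simple arc $\delta_0$ from $p'$ to $p''$. The fundamental group of the cut surface is generated by simple loops $\epsilon$ at $p'$ that are otherwise disjoint from $\delta_0$. For each of these, one of $\epsilon \delta_0$ and $\epsilon^{-1}\delta_0$ is homotopic to a simple arc. Hence $\pi_1(\Sigma \setminus Z', p)$ is generated by simple loops $\delta$ that cross $\gamma$ at $p$ and meet it nowhere else. For such a loop, $P_\delta = T_{\delta'}T_{\delta''}^{-1}$, where each of the parallel curves $\delta', \delta''$ meets $\gamma$ once.
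\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:fg}]
The Torelli group of the closed surface is generated by finitely many bounding pair maps \cite{Johnson}. The kernel of the map forgetting $Z$ is generated by finitely many pushes along nonseparating simple loops. So $\I$ is generated by finitely many bounding pair maps in our sense.

The characters of $\I$ that vanish on $N$ are the maps $\chi_x = \pair{\Theta(\cdot), x}$ for $x \in H \otimes \R$. Let
\[
\Omega = \{x \in H \otimes \R \mid \chi_x \in \BNS(\I)\}.
\]
By (B1), we must show that $\Omega$ contains every nonzero vector.

\para{Step 1: a connected commutation graph}
Consider the graph on $\I \setminus N$ whose edges join commuting elements. The group $\Gamma$ acts on it by conjugation. Fix a nonseparating simple loop $\gamma$ at $p$. By Lemma \ref{lemma:theta}(4), $P_\gamma$ is a vertex; let $J$ be its component.

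If a curve $c$ is disjoint from $\gamma$, then $T_c$ fixes $P_\gamma$. If $c$ crosses $\gamma$ once, then $P_\gamma$ and $T_c P_\gamma T_c^{-1}$ are supported in a one-holed torus. The complement of this torus has genus at least $2$, so it supports a bounding pair map with $U$ unmarked and of genus $1$. That map is a vertex adjacent to both $P_\gamma$ and $T_cP_\gamma T_c^{-1}$. In either case $T_c$ preserves $J$, so $\Gamma$ preserves $J$ by Lemma \ref{lemma:generators}. By change of coordinates, $J$ contains the push of $p$ along every nonseparating simple loop.

\para{Step 2: one character}
Let $T_aT_b^{-1}$ be a bounding pair map. The component of $\Sigma \setminus (a \cup b)$ containing $p$ is adjacent to $a$, so it contains a simple loop at $p$ that is freely isotopic to $a$ in $\Sigma$. The push along this loop lies in $J$ and commutes with $T_aT_b^{-1}$. Now choose $x$ such that $\pair{v,x} \ne 0$ for all nonzero $v \in H$. Then $\chi_x$ vanishes nowhere on $J$, and (B2) gives $x \in \Omega$.

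\para{Step 3: all characters}
We have $\chi_x(f^{-1} t f) = \chi_{fx}(t)$. So $\Omega$ is a nonempty open cone invariant under $\Sp(H)$. Given any $x \ne 0$, choose $v \in \Omega \cap H$ with $\pair{x,v} \ne 0$. For $k \in \Z$, the vector $x + k\pair{x,v}v$ lies in the $\Sp(H)$-orbit of $x$, and it lies in $\Omega$ once $k \pair{x,v}$ is large and positive. Therefore $x \in \Omega$.
\end{proof}

\section{From crossed homomorphisms to quasimorphisms}\label{section:qm}

Here we prove the lower bound in Theorem \ref{theorem:main}. For a surface with one boundary component, a function like the $\beta$ below was introduced by Morita in his work on the Casson invariant \cite{MoritaCasson}. The identity \eqref{equation:class} is also known, by work of Morita \cite{MoritaJac} and Hain \cite{Hain}. We include a proof in the form that we need.

\subsection{The cup square of $\Theta$}

\begin{proposition}\label{proposition:beta}
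There are a function $\beta: \Gamma \to \R$ and a constant $D$ such that for all $f, h \in \Gamma$,
\begin{equation}\label{equation:beta}
\big| \beta(fh) - \beta(f) - \beta(h) - \pair{\Theta(f), f\Theta(h)} \big| \le D.
\end{equation}
\end{proposition}

\begin{proof}
The function $(f,h) \mapsto \pair{\Theta(f), f\Theta(h)}$ is a $2$-cocycle, representing the cup square $\Theta^2 \in H^2(\Gamma; \R)$ taken with respect to the intersection form. We must show that this class has a bounded representative.

Two kinds of classes are known to have one. Meyer \cite{Meyer} constructed a bounded cocycle whose class $\sigma$ gives the signature of a $\Sigma$-bundle over a closed surface. The Euler class $e_i$ of the tangent plane at $p_i$ is the Euler class of an action of $\Gamma$ on the circle at infinity of the universal cover of $\Sigma$, so it is bounded as well \cite{MoritaBounded}. It therefore suffices to prove that
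\begin{equation}\label{equation:class}
\pm \Theta^2 = 3\sigma + \sum_{i=1}^n \kappa_i(\kappa_i + 2) e_i,
\end{equation}
where the sign depends only on conventions.

We evaluate both sides on a closed oriented surface $B$ mapping to the classifying space of $\Gamma$; such surfaces represent all of $H_2(\Gamma;\Z)$. Let $E \to B$ be the associated $\Sigma$-bundle, with disjoint sections $S_1, \dots, S_n$ and vertical tangent bundle $V$. Let $L_i$ be a complex line bundle with a section that vanishes transversely and positively along $S_i$. Put
\[
L = V \otimes \bigotimes_i L_i^{\kappa_i}, \qquad \xi = c_1(L) \in H^2(E;\Z).
\]
The signature theorem gives $c_1(V)^2 = p_1(E) = 3 \sign(E)$. Also $S_i \cdot S_i = c_1(V) \cdot S_i = e_i[B]$. So $\xi^2[E]$ is the value of the right side of \eqref{equation:class} on $B$.

On a fiber, take a vector field with index $-\kappa_i$ at each $p_i$ and no other zeros, and multiply it by the $\kappa_i$-th powers of the sections of the $L_i$. The result has index zero at every marked point, so it determines a homotopy class of trivializations of $L$ on that fiber. This identifies the framings having these indices with the fiberwise trivializations of $L$, compatibly with the monodromy and with the action of $H^1(\Sigma;\Z)$.

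Thus $\xi$ vanishes on the fiber. Its image in the term $H^1(B; H^1(\Sigma;\Z))$ of the Serre spectral sequence is the obstruction to extending a trivialization from one fiber over the $1$-skeleton of $B$. Starting from the trivialization $\phi$, the obstruction along a loop with monodromy $f$ is the difference between $f \cdot \phi$ and $\phi$. So this image is, up to sign, the pullback of $[\Theta]$. The spectral sequence is multiplicative, and $H^4(E;\Z) = H^2(B; H^2(\Sigma;\Z))$. Hence $\xi^2[E] = \pm \Theta^2[B]$, which proves \eqref{equation:class}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{proposition:lower}
Let $F$ be a finitely generated group with $[\I, \I] \le F \le \Gamma[\phi]$. Then there is $a > 1$ such that $\Dist_F(m) \ge a^m$ for all large $m$.
\end{proposition}

\begin{proof}
Since $\Theta$ vanishes on $F$, inequality \eqref{equation:beta} says that $\beta$ is a quasimorphism on $F$. Hence
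\begin{equation}\label{equation:lipschitz}
|\beta(h)| \le C |h|_F + C \qquad (h \in F).
\end{equation}
Now let $s,t \in \I$ and write $[s,t] = sts^{-1}t^{-1}$. Each of the following holds up to an error of at most $D$:
\begin{align*}
\beta(st) &= \beta(s) + \beta(t) + \pair{\Theta(s), \Theta(t)},\\
\beta(ts) &= \beta(s) + \beta(t) - \pair{\Theta(s), \Theta(t)},\\
\beta(st) &= \beta([s,t]) + \beta(ts).
\end{align*}
The last line uses $st = [s,t]\,ts$ and $\Theta([s,t]) = 0$. Therefore
\begin{equation}\label{equation:commutator}
\big| \beta([s,t]) - 2 \pair{\Theta(s), \Theta(t)} \big| \le 3D.
\end{equation}

Choose $x, y \in H$ with $\pair{x,y} = 1$, and choose $f \in \Gamma$ with $fx = 2x + y$ and $fy = x + y$. Then $\pair{f^m x, y} \ge 2^m$. By Lemma \ref{lemma:theta}(5), there are $s, t \in \I$ with $\Theta(s) = 2x$ and $\Theta(t) = 2y$. The element
\[
h_m = [f^m s f^{-m}, t] \in F
\]
has $|h_m|_\Gamma \le Cm$. On the other hand, \eqref{equation:commutator} gives $\beta(h_m) \ge 8 \cdot 2^m - 3D$, and then \eqref{equation:lipschitz} gives $|h_m|_F \ge 2^m/C - C$. Since $\Dist_F$ is nondecreasing, the proposition follows.
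\end{proof}

\section{Repairing framings with the Torelli group}\label{section:repair}

\subsection{The upper bound}
Define
\[
\Gamma_1 = \{ f \in \Gamma \mid \Theta(f) \in \Lambda\}.
\]
These are the mapping classes whose effect on $\phi$ can be undone by an element of $\I$. As the kernel of a crossed homomorphism to the finite group $H/\Lambda$, it is a subgroup of finite index. Fix a finite symmetric generating set $S$ for $\Gamma_1$.

For each $v \in \Lambda$ choose $\rho(v) \in \I$ with $\Theta(\rho(v)) = v$, taking $\rho(0) = 1$. The {\em repair} of a generator $s \in S$ is
\[
\bar s = \rho(\Theta(s))^{-1} s \in \Gamma[\phi].
\]
We compare a word with the word obtained by repairing all of its letters. The interpolation between the two is modeled on the combings of semidirect products in \cite{Bridson}.

\begin{proposition}\label{proposition:upper}
There is a constant $C$ with the following property. If $h = s_m \cdots s_1$ lies in $\Gamma[\phi]$, where $s_i \in S$, then
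\[
h = \nu \, \bar s_m \cdots \bar s_1 \qquad \text{for some } \nu \in N \text{ with } |\nu|_N \le C^m.
\]
\end{proposition}

\begin{proof}
Identify $\Lambda$ with $\Z^{2g}$ and give $\Lambda \otimes \R$ the supremum norm.

\para{Step 1: a family of words}
Let $u = (u_0, \dots, u_m)$ be a sequence in $\Lambda$ with $u_0 = u_m = 0$. Define
\[
t_i(u) = \rho(u_i - s_i u_{i-1})\, \bar s_i, \qquad w(u) = t_m(u) \cdots t_1(u).
\]
The letter $t_i(u)$ acts on $H$ in the same way as $s_i$, and $\Theta(t_i(u)) = u_i - s_iu_{i-1}$. The zero sequence gives $w(0) = \bar s_m \cdots \bar s_1$.

Let $v_i = \Theta(s_i \cdots s_1)$. Then $v_0 = v_m = 0$ and
\begin{equation}\label{equation:recursion}
v_i - s_i v_{i-1} = \Theta(s_i).
\end{equation}
So $t_i(v) = s_i$ and $w(v) = h$. The recursion also shows that the integer $M = 1 + \max_i |v_i|$ is at most $C^m$.

Call $u$ {\em tame} if there is $\lambda \in [0,1]$ such that $|u_i - \lambda v_i| \le 2$ for all $i$. For tame $u$, equation \eqref{equation:recursion} gives
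\[
|u_i - s_i u_{i-1}| \le |\Theta(s_i)| + 2 + 2\|s_i\|,
\]
where $\|s_i\|$ is the operator norm. Hence all the letters $t_i(u)$ lie in a finite set $S' \subset \Gamma$ that does not depend on $m$ or $h$.

\para{Step 2: changing one entry}
Suppose that tame sequences $u$ and $u'$ differ only in the entry with index $j$, where $0<j<m$. Then $w(u)$ and $w(u')$ differ only in the letters with indices $j$ and $j+1$. The product $t_{j+1}(u)t_j(u)$ acts on $H$ as $s_{j+1}s_j$, and
\[
\Theta\big(t_{j+1}(u)t_j(u)\big) = (u_{j+1} - s_{j+1}u_j) + s_{j+1}(u_j - s_ju_{j-1}) = u_{j+1} - s_{j+1}s_j u_{j-1}.
\]
Neither of these depends on $u_j$. Therefore
\[
t_{j+1}(u')t_j(u') = r\, t_{j+1}(u)t_j(u)
\]
for some $r \in N$. As a product of four elements of $(S')^{\pm 1}$, this $r$ lies in a fixed finite subset of $N$. It follows that
\[
w(u')w(u)^{-1} = k r k^{-1}, \qquad k = t_m(u) \cdots t_{j+2}(u).
\]
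The group $N$ is normal in $\Gamma$, and it is finitely generated by Proposition \ref{proposition:fg}. So conjugation by an element of $S'$ multiplies word length in $N$ by at most a fixed constant. We conclude that $|w(u')w(u)^{-1}|_N \le C^m$.

\para{Step 3: shrinking the loop}
For $0 \le l \le M$, let $u^l$ be obtained from $(l/M)v$ by rounding every coordinate down. Then $u^0 = 0$ and $u^M = v$. Pass from $u^l$ to $u^{l+1}$ by changing one entry at a time. Every intermediate sequence is tame, with $\lambda = l/M$. Thus $0$ is joined to $v$ by at most $mM$ changes of the kind considered in Step 2. The element $\nu = w(v)w(0)^{-1}$ therefore lies in $N$ and has length at most $mMC^m$. Enlarging $C$ completes the proof.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{theorem:main}}
By Proposition \ref{proposition:upper}, $\Gamma[\phi]$ is generated by $N$ and the elements $\bar s$, so it is finitely generated. The same proposition gives $|h|_{\Gamma[\phi]} \le C^m$ whenever $h \in \Gamma[\phi]$ and $|h|_{\Gamma_1} \le m$. Since $\Gamma_1$ has finite index, $|h|_{\Gamma_1} \le C|h|_\Gamma$, and the upper bound follows. The lower bound is Proposition \ref{proposition:lower} with $F = \Gamma[\phi]$. \qed

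\section{The distortion of strata}\label{section:strata}

Throughout this section $g \ge 5$, the component $\cH$ is not hyperelliptic, and $\phi$ is the framing of $\tH$. By \cite[Theorem A]{CS23}, $\tH$ is preserved by $\Gamma[\phi]$, and in particular by every separating twist. Lengths of curves are measured in the complete hyperbolic metric on $X \setminus Z$. We use Wolpert's inequality, which says that moving a distance $r$ in $\T_{g,n}$ changes the length of each closed geodesic by a factor of at most $e^{2r}$.

\subsection{Distortion in the cusps}
Consider stable curves $Y_1 \cup Y_2$ with a single node $q$, where $Y_1$ has genus $3$ and all the marked points lie on $Y_2$. We call $(Y_1, q)$ the {\em tail}. By \cite{KZ}, the locus in $\M_{3,1}$ where $4q$ is canonical has two components. One consists of hyperelliptic curves marked at a Weierstrass point, and the other contains no hyperelliptic curves.

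\begin{lemma}\label{lemma:tails}
If such a stable curve lies in the closure of $\cH$, then $4q$ is canonical on $Y_1$. The closure of $\cH$ contains such a curve with hyperelliptic tail, and one with non-hyperelliptic tail.
\end{lemma}

\begin{proof}
By \cite{BCGGM}, the curve lies in the closure of the stratum if and only if $4q$ is canonical on $Y_1$ and $\sum \kappa_i p_i - 6q$ is canonical on $Y_2$. The global residue condition is automatic, because the differential on $Y_2$ has only one pole. This gives the first statement.

The genus of $Y_2$ is $g - 3 \ge 2$. By \cite[Theorem 1.2]{Boissy}, the meromorphic stratum with orders $(\kappa_1, \dots, \kappa_n, -6)$ has a non-hyperelliptic component, and it has one of each spin parity when all $\kappa_i$ are even. Choose $Y_2$ in such a component and attach either kind of tail. The result is not in the closure of a hyperelliptic component, since the limit of the involutions would place $Y_2$ in the hyperelliptic component of its own stratum.

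When all $\kappa_i$ are even, the parity of a smoothing is the sum of the parities of $Y_1$ and $Y_2$ \cite{Cornalba}, and we choose $Y_2$ so that this sum is the parity of $\cH$. A non-hyperelliptic component is determined by the orders and, when it is defined, the parity \cite{KZ}. So the curve lies in the closure of $\cH$, after relabeling zeros of equal order if necessary.
\end{proof}

Let $c$ be a curve that cuts off an unmarked subsurface $W$ of genus $3$. Let $\T(c) \cong \T_{3,1} \times \T_{g-3, n+1}$ be the part of the augmented Teichm\"uller space where exactly $c$ is pinched, and write $Y_W \in \T_{3,1}$ for the first coordinate of $Y \in \T(c)$. Let $\mathcal K \subset \T_{3,1}$ be the locus where $4q$ is canonical.

\begin{lemma}\label{lemma:limit}
Let $X_j, X_j' \in \tH$. Suppose that $X_j \to Y \in \T(c)$ and that $d_{\tH}(X_j, X_j')$ is bounded. Then a subsequence of $X_j'$ converges to a point $Y' \in \T(c)$, and $Y_W$ and $Y'_W$ lie in the same component of $\mathcal K$.
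\end{lemma}

\begin{proof}
Join $X_j$ to $X_j'$ by a path $\alpha_j \subset \tH$ of bounded length. Take Fenchel--Nielsen coordinates for a pants decomposition containing $c$, and discard the twist about $c$. By Wolpert's inequality, the length of $c$ tends to zero uniformly on $\alpha_j$, while the lengths of the other pants curves stay in a compact subset of $(0, \infty)$. Their twists stay bounded too, since each is crossed by a fixed curve that is disjoint from $c$ and has bounded length.

After passing to a subsequence, the points $X_j'$ converge, and the images of the $\alpha_j$ converge in the Hausdorff topology to a compact connected subset of $\T(c)$. This subset contains $Y$ and $Y'$ and lies in the closure of $\tH$. By Lemma \ref{lemma:tails}, its projection to $\T_{3,1}$ lies in $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:strata}(1)]
The closure of $\cH$ is an algebraic variety, so there are arcs in $\cH$ converging to each of the two stable curves given by Lemma \ref{lemma:tails}. Lift the arc whose limit has hyperelliptic tail to $\tH$. It converges to a point $Y \in \T(c)$, for some curve $c$ as above.

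\para{Step 1: moduli space}
For large $j$, choose $X_j$ on the first arc and $X_j'$ on the second so that the shrinking curve has length $1/j$ on both. Up to the action of $\Gamma$, their other Fenchel--Nielsen coordinates are bounded, and their twists about the shrinking curve differ by less than a full turn. So $d(X_j, X_j')$ is bounded in $\M_{g,n}$, by Minsky's product regions theorem \cite{MinskyProduct}.

If $d_{\cH}(X_j, X_j')$ were bounded along a subsequence, we could lift the connecting paths to $\tH$ and apply Lemma \ref{lemma:limit}. This would put a hyperelliptic tail and a non-hyperelliptic tail in the same component of $\mathcal K$, which is impossible.

\para{Step 2: Teichm\"uller space}
The hyperelliptic part of $\mathcal K$ is the union of the closed sets $\Fix(\iota)$, as $\iota$ ranges over the hyperelliptic involutions in the mapping class group of the once-marked surface of genus $3$. This union is disjoint and locally finite. So if $\iota$ is the involution of $Y_W$, then the component of $\mathcal K$ containing $Y_W$ lies in $\Fix(\iota)$.

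Some curve $z \subset W$ bounding a one-holed torus is not fixed by $\iota$. Indeed, these curves fill, so the mapping classes fixing all of them form a finite normal subgroup. This subgroup cannot contain $\iota$, because the commutator of $\iota$ with the push along a nonseparating loop is a homologically nontrivial push, and so has infinite order. For such a $z$ we have $T_z \iota T_z^{-1} \ne \iota$, and hence $T_z Y_W \notin \Fix(\iota)$.

Now take $X_j \in \tH$ converging to $Y$, and put $X_j' = T_z X_j \in \tH$. The length of $z$ on $X_j$ is bounded, so $z$ has a collar of definite modulus and $d(X_j, X_j')$ is bounded. But $X_j' \to T_zY$, and so Lemma \ref{lemma:limit} forces $d_{\tH}(X_j, X_j') \to \infty$.
\end{proof}

\subsection{Distortion along an orbit}
We first show that a stratum whose framing has large winding numbers on a fixed set of curves lies far from a fixed basepoint.

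\begin{lemma}\label{lemma:winding}
Fix $X_0 \in \T_{g,n}$ and an oriented nonseparating curve $\gamma$. There is a constant $C$ with the following property. If $X \in \T_{g,n}$ carries an abelian differential $\omega$ with divisor $\sum \kappa_i p_i$ and framing $\psi$, then
\[
|\psi(\gamma)| \le C e^{5 d(X_0, X)}.
\]
\end{lemma}

\begin{proof}
Put $r = d(X_0,X)$ and represent $\gamma$ by its hyperbolic geodesic. Write the flat metric $|\omega|$ as $e^u$ times the hyperbolic length element. The horizontal vector field is parallel in the flat metric, so $2\pi \psi(\gamma)$ is the total flat geodesic curvature of $\gamma$. Thus
\[
2\pi |\psi(\gamma)| = \Big| \int_\gamma {*du} \Big|.
\]
In a cusp coordinate $\zeta$ at $p_i$, the function $u$ differs from $(\kappa_i + 1)\log|\zeta| + \log\log(1/|\zeta|)$ by a harmonic function. So on the closed surface $X$ we have the equation of currents
\[
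d{*du} = \mu, \qquad \text{where } \mu = 2\pi \sum_i (\kappa_i + 1)\delta_{p_i} - dA
\]
and $dA$ is hyperbolic area. The positive and negative parts of $\mu$ both have mass $2\pi(2g-2+n)$.

Let $\eta$ be the harmonic $1$-form on $X$ that is Poincar\'e dual to $\gamma$. On $X \setminus \gamma$ we have $\eta = dG$ for a harmonic function $G$ that jumps by $1$ across $\gamma$. Apply Green's formula to $G$ and $u$ on the surface cut along $\gamma$. The terms $u\,{*dG}$ on the two sides of $\gamma$ cancel, leaving $\int G \, d\mu = \pm\int_\gamma {*du}$. Together with the maximum principle, this gives
\begin{equation}\label{equation:osc}
|\psi(\gamma)| \le (2g-2+n) \osc G \le (2g-2+n)\Big(1 + \int_\gamma |\eta|\Big).
\end{equation}

It remains to bound the integral. By Wolpert's inequality, $\gamma$ has length at most $Ce^{2r}$, and every closed geodesic has length at least $e^{-2r}/C$. Simple closed geodesics avoid a standard neighborhood of the cusps, so the injectivity radius along $\gamma$ is at least $e^{-2r}/C$. The mean value inequality then gives $|\eta| \le Ce^{2r}\|\eta\|_{L^2}$ along $\gamma$. Finally, an $e^{2r}$-quasiconformal map changes the $L^2$ norm of a $1$-form by a factor of at most $e^r$, and harmonic forms minimize this norm in their cohomology class. So $\|\eta\|_{L^2} \le Ce^r$. Substituting these bounds into \eqref{equation:osc} proves the lemma.
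\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:strata}(2)]
We construct a pseudo-Anosov axis that leaves $\tH$ at a linear rate, and use the fact that it is expensive to follow such an axis from far away.

\para{Step 1: an axis that leaves the stratum}
Take two curves that meet once, and apply a high power of a pseudo-Anosov element of $\I$ to one of them. This gives curves $a, b$ that fill $\Sigma \setminus Z$ and have $\pair{a,b} = 1$. By Thurston's construction \cite[Section 14.1]{FM}, $f_0 = T_aT_b^{-1}$ is pseudo-Anosov. It acts on the span of $[a]$ and $[b]$ with trace $3$, so $f_0x = \theta x$ for some $\theta > 1$ and some nonzero $x \in H \otimes \R$.

For $t \in \I$ and $f = tf_0t^{-1}$, Lemma \ref{lemma:theta} gives
\[
\pair{\Theta(f^{-1}), x} = \pair{\Theta(f_0^{-1}), x} + (1 - \theta)\pair{\Theta(t), x}.
\]
Choose $t$ so that this is nonzero. Since
\[
\pair{\Theta(f^{-j}), x} = (1 + \theta + \dots + \theta^{j-1}) \pair{\Theta(f^{-1}), x},
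\]
the vectors $\Theta(f^{-j})$ grow exponentially with $j$.

The framing of $f^{-j}\tH$ gives a curve $\gamma$ the winding number $\phi(\gamma) + \pair{\Theta(f^{-j}), [\gamma]}$. Applying Lemma \ref{lemma:winding} to curves that form a basis of $H$, we obtain
\[
d(f^jX_0, \tH) = d(X_0, f^{-j}\tH) \ge j/C - C.
\]
Let $A: \R \to \T_{g,n}$ be the unit speed axis of $f$, with $fA(s) = A(s + \ell)$ and $\ell > 0$. The points $f^jX_0$ stay at a fixed distance from $A(j\ell)$, so
\begin{equation}\label{equation:far}
d(A(s), \tH) \ge s/C - C \qquad (s \ge 0).
\end{equation}

\para{Step 2: projection to the axis}
For $X \in \T_{g,n}$, choose $\tau(X) \in \R$ such that $A(\tau(X))$ is a closest point of $A$ to $X$. Since $A$ has compact image in moduli space, Minsky's contraction theorem \cite{MinskyQuasi} gives a constant $K$ such that
\begin{equation}\label{equation:contract}
|\tau(X) - \tau(X')| \le K \qquad \text{whenever } d(X,X') \le \max\{1, d(X,A)\}.
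\end{equation}

Let $z$ be an essential separating curve. We claim that $\tau$ is bounded on the geodesic $T_zA$. Otherwise, by contraction, $T_zA$ would stay within a bounded distance of $A$ along arbitrarily long segments. Proper discontinuity would then give $f^i = T_zf^jT_z^{-1}$ for some nonzero $i$ and $j$. So $T_z$ would preserve the pair of foliations of $f$, which is impossible by Section \ref{section:pA}.

Put $h_m = f^m T_z f^{-m}$. This is a separating twist, so it lies in $\Gamma[\phi]$, and $d(X_0, h_mX_0) \le Cm$. The points $T_zf^{-m}X_0$ stay at a fixed distance from $T_zA$, so the claim gives
\[
\tau(h_mX_0) \ge m\ell - C.
\]

\para{Step 3: lengths of paths}
Take any rectifiable path in $\tH$ from $X_0$ to $h_mX_0$. Subdivide it at points $X_0, X_1, \dots, X_k = h_mX_0$ so that the piece starting at $X_i$ has length $\max\{1, d(X_i, A)\}$, except that the last piece may be shorter. By \eqref{equation:contract}, consecutive values $\tau(X_i)$ differ by at most $K$. Hence at least $m/C - C$ of the indices $i \le k-2$ satisfy $\tau(X_i) \ge m\ell/2$. For each of these, \eqref{equation:far} gives
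\[
d(X_i, A) = d\big(X_i, A(\tau(X_i))\big) \ge m/C - C.
\]
After enlarging $C$, the path has length at least $m^2/C - C$.
\end{proof}

\section{More on the geometry of $\Gamma[\phi]$}\label{section:more}

We return to an arbitrary framing in genus $g \ge 3$. On a planar subsurface the crossed homomorphism $\Theta$ becomes a homomorphism, and its kernel can be computed directly.

\begin{lemma}\label{lemma:planar}
There is an unmarked four-holed sphere $W \subset \Sigma$ with connected complement such that
\[
\Mod(W) \cap \Gamma[\phi] \cong \Z^3 \times [F_2, F_2],
\]
where $F_2$ is the free group of rank $2$.
\end{lemma}

\begin{proof}
By twist-linearity and the Euclidean algorithm, every unmarked one-holed torus contains a nonseparating curve of winding number zero. Choose such curves $a_1, a_2, a_3$ in three disjoint one-holed tori. The surface cut along them is connected. Let $W$ be an unmarked four-holed sphere in it, bounded by one copy of each $a_i$ and by a fourth curve $a_4$. Its complement is connected and has four boundary components, so $\Mod(W)$ injects into $\Gamma$.

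Choose curves $x, y \subset W$ that meet twice, with $x$ cutting off $a_1 \cup a_2$ and $y$ cutting off $a_2 \cup a_3$. Then
\[
\Mod(W) = \pair{T_{a_1}, T_{a_2}, T_{a_3}, T_{a_4}} \times \pair{T_x, T_y} \cong \Z^4 \times F_2.
\]
Orient each $a_i$ with $W$ to its left. Lemma \ref{lemma:theta}(2) and homological coherence give $\Theta(T_{a_i}) = 0$ for $i \le 3$, and
\[
\Theta(T_{a_4}) = 2([a_1] + [a_2] + [a_3]), \qquad \Theta(T_x) = [a_1] + [a_2], \qquad \Theta(T_y) = [a_2] + [a_3].
\]
The group $\Mod(W)$ fixes these three classes, so $\Theta$ is a homomorphism on it. The three classes are linearly independent, so the kernel is $\pair{T_{a_1}, T_{a_2}, T_{a_3}} \times [F_2, F_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:centralizer}]
Let $W$ be as in Lemma \ref{lemma:planar} and let $W'$ be its complement. The elements of $N$ supported on $W'$ form a normal subgroup of $\PMod(W', Z)$. It contains all commutators of pushes of a marked point in $W'$, so it has infinite image in the mapping class group of the interior of $W' \setminus Z$. By Section \ref{section:pA}, it contains an element $f$ that is pseudo-Anosov on $W' \setminus Z$.

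A mapping class commuting with $f$ preserves $W'$, and its restriction to the interior of $W'$ centralizes a pseudo-Anosov element. So $\Mod(W) \times \pair{f}$ has finite index in the centralizer of $f$ in $\Gamma$. Since $f \in \Gamma[\phi]$, the centralizer of $f$ in $\Gamma[\phi]$ contains
\[
(\Mod(W) \cap \Gamma[\phi]) \times \pair{f} \cong \Z^4 \times [F_2, F_2]
\]
with finite index. This group is not finitely generated, so neither is the centralizer.

In a semihyperbolic group every element has finitely generated centralizer, and $\mathrm{CAT}(0)$ groups and biautomatic groups are semihyperbolic \cite{AB}. Hierarchically hyperbolic groups are semihyperbolic by \cite{HHP}. So $\Gamma[\phi]$ belongs to none of these classes.
\end{proof}

\begin{thebibliography}{BCGGM18}

\bibitem[AB95]{AB} J.~Alonso and M.~Bridson. Semihyperbolic groups. {\em Proc. London Math. Soc.} 70 (1995).

\bibitem[BCGGM18]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller. Compactification of strata of abelian differentials. {\em Duke Math. J.} 167 (2018).

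\bibitem[BNS87]{BNS} R.~Bieri, W.~Neumann, and R.~Strebel. A geometric invariant of discrete groups. {\em Invent. Math.} 90 (1987).

\bibitem[Boi15]{Boissy} C.~Boissy. Connected components of the strata of the moduli space of meromorphic differentials. {\em Comment. Math. Helv.} 90 (2015).

\bibitem[Bri93]{Bridson} M.~Bridson. Combings of semidirect products and $3$-manifold groups. {\em Geom. Funct. Anal.} 3 (1993).

\bibitem[BFP11]{BFP} N.~Broaddus, B.~Farb, and A.~Putman. Irreducible Sp-representations and subgroup distortion in the mapping class group. {\em Comment. Math. Helv.} 86 (2011).

\bibitem[CR24]{CR} A.~Calderon and J.~Russell. Hierarchical hyperbolicity of admissible curve graphs and the boundary of marked strata. arXiv:2409.06798.

\bibitem[CS21]{CS21} A.~Calderon and N.~Salter. Relative homological representations of framed mapping class groups. {\em Bull. Lond. Math. Soc.} 53 (2021).

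\bibitem[CS23]{CS23} A.~Calderon and N.~Salter. Framed mapping class groups and the monodromy of strata of abelian differentials. {\em J. Eur. Math. Soc.} 25 (2023).

\bibitem[CEP22]{CEP} T.~Church, M.~Ershov, and A.~Putman. On finite generation of the Johnson filtrations. {\em J. Eur. Math. Soc.} 24 (2022).

\bibitem[Coh14]{Cohen} D.~B. Cohen. Preprint on the distortion of the Torelli group, 2014.

\bibitem[Cor89]{Cornalba} M.~Cornalba. Moduli of curves and theta-characteristics. In {\em Lectures on Riemann surfaces}. World Scientific, 1989.

\bibitem[EH18]{EH} M.~Ershov and S.~He. On finiteness properties of the Johnson filtrations. {\em Duke Math. J.} 167 (2018).

\bibitem[FM12]{FM} B.~Farb and D.~Margalit. {\em A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[HHP23]{HHP} T.~Haettel, N.~Hoda, and H.~Petyt. Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity. {\em Geom. Topol.} 27 (2023).

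\bibitem[Hai13]{Hain} R.~Hain. Normal functions and the geometry of moduli spaces of curves. In {\em Handbook of moduli, Vol. I}. International Press, 2013.

\bibitem[HH12]{HH} U.~Hamenst\"adt and S.~Hensel. The geometry of the handlebody groups I: distortion. {\em J. Topol. Anal.} 4 (2012).

\bibitem[HJ89]{HJ} S.~Humphries and D.~Johnson. A generalization of winding number functions on surfaces. {\em Proc. London Math. Soc.} 58 (1989).

\bibitem[Iva92]{Ivanov} N.~Ivanov. {\em Subgroups of Teichm\"uller modular groups}. American Mathematical Society, 1992.

\bibitem[Joh83]{Johnson} D.~Johnson. The structure of the Torelli group I: a finite set of generators for $\mathcal I$. {\em Ann. of Math.} 118 (1983).

\bibitem[KMM15]{KMM} N.~Koban, J.~McCammond, and J.~Meier. The BNS-invariant for the pure braid groups. {\em Groups Geom. Dyn.} 9 (2015).

\bibitem[KZ03]{KZ} M.~Kontsevich and A.~Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. {\em Invent. Math.} 153 (2003).

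\bibitem[Mey73]{Meyer} W.~Meyer. Die Signatur von Fl\"achenb\"undeln. {\em Math. Ann.} 201 (1973).

\bibitem[Min96a]{MinskyProduct} Y.~Minsky. Extremal length estimates and product regions in Teichm\"uller space. {\em Duke Math. J.} 83 (1996).

\bibitem[Min96b]{MinskyQuasi} Y.~Minsky. Quasi-projections in Teichm\"uller space. {\em J. Reine Angew. Math.} 473 (1996).

\bibitem[Mor88]{MoritaBounded} S.~Morita. Characteristic classes of surface bundles and bounded cohomology. In {\em A f\^ete of topology}. Academic Press, 1988.

\bibitem[Mor89a]{MoritaCasson} S.~Morita. Casson's invariant for homology $3$-spheres and characteristic classes of surface bundles I. {\em Topology} 28 (1989).

\bibitem[Mor89b]{MoritaJac} S.~Morita. Families of Jacobian manifolds and characteristic classes of surface bundles II. {\em Math. Proc. Cambridge Philos. Soc.} 105 (1989).

\bibitem[Tra92]{Trapp} R.~Trapp. A linear representation of the mapping class group $\mathcal M$ and the theory of winding numbers. {\em Topology Appl.} 43 (1992).

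\end{thebibliography}

\end{document}
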